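\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\div}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\title{The optimal constraint for the surface diffusion flat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

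\begin{abstract}
The Cahn--Taylor scheme for surface diffusion is known to converge in $\R^3$ if the competitors are confined to a tube of sufficiently small width $\delta$ around the previous boundary. We determine how wide the tube may be. For solutions which satisfy the uniform ball condition with radius $r$, the threshold is exactly $\delta=r$ in $\R^2$ and $\R^3$, and it is of order $r\sqrt{\log n/n}$ in $\R^n$. Below the threshold the minimizers are unique and converge at first order. For strictly convex sets the original scheme, with no constraint, converges.
\end{abstract}

\maketitle

\section{Introduction}

We consider bounded sets $E_t\subset\R^n$, $n\geq2$, which move by surface diffusion,
\begin{equation}\label{eq:sd}
V_t=\Delta_{\pa E_t}H_{E_t}\qquad\text{on }\pa E_t .
\end{equation}
Here $V_t$ is the outer normal velocity and $H_{E_t}$ is the sum of the principal curvatures, positive for balls. The law comes from Mullins' theory of thermal grooving \cite{Mu}. Smooth solutions exist for a short time \cite{EMS}, but they obey no comparison principle, which makes the flow hard to approximate.

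Cahn and Taylor \cite{CaTa} suggested a time discretization in the spirit of \cite{ATW,LS}. It is based on the quantity
\[
d_{H^{-1}}(F;E)=\sup\Big\{\int_{\R^n}f(\pi_E(x))(\chi_F-\chi_E)\,dx:\ \|\nabla_{\pa E}f\|_{L^2(\pa E)}\leq1\Big\},
\]
where $\pi_E$ is the nearest point projection onto $\pa E$. Given $h>0$ and $\delta\in(0,\infty]$, consider the problem
\begin{equation}\label{eq:min}
\min\Big\{\cF_h(F;E):=P(F)+\frac{d_{H^{-1}}(F;E)^2}{2h}\ :\ F\Delta E\subset\{\mathrm{dist}(\cdot,\pa E)\leq\delta\}\Big\}.
\end{equation}
Starting from $E^{h,\delta}_0=E_0$, let $E^{h,\delta}_k$ solve \eqref{eq:min} with $E=E^{h,\delta}_{k-1}$, and put $E^{h,\delta}(t)=E^{h,\delta}_{\lfloor t/h\rfloor}$. Limits of these sets as $h\to0$ are called flat flows.

The original proposal is $\delta=\infty$. The constraint was introduced by Cicalese, Fusco, Julin and Kubin \cite{CFJK}, whose paper is the closest predecessor of this one. For $E_0\subset\R^3$ of class $C^5$ they show that the discrete sets are bounded in $H^4$ and converge in $C^{2,\alpha}$ to the smooth solution, on each compact part $[0,T]$ of its life span, provided $\delta<\delta(T)$. The number $\delta(T)$ comes from compactness and $\eps$-regularity arguments, and depends on fourth order norms of the solution. For $\delta=\infty$ they leave open both the existence of minimizers and their convergence. Kubin \cite{Ku} treats a planar anisotropic flow with elasticity, again for small $\delta$. Related consistency theorems are proved in \cite{JN} for the volume preserving mean curvature flow and in \cite{FJM} for the Mullins--Sekerka flow.

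Here we ask how large $\delta$ may be. Fix $\alpha\in(0,1)$ and let $(E_t)_{t\in[0,T]}$ be a classical solution of \eqref{eq:sd} of class $C^{4,\alpha}$, see Section \ref{sec:not}. This covers all initial sets of class $C^5$. We call the scheme \emph{consistent on} $[0,T]$ if, for small $h$, each step $k\leq T/h$ has exactly one minimizer, the sets $E^{h,\delta}(t)$ are bounded in $C^{4,\alpha}$ and converge to $E_t$ in $C^4$ uniformly in $t$, and
\[
\sup_{t\in[0,T]}|E^{h,\delta}(t)\Delta E_t|\leq Ch .
\]
We call it \emph{inconsistent} if $\liminf_{h\to0}|E^{h,\delta}(t)\Delta E_t|>0$ for all small $t>0$, however the minimizers are selected. A set satisfies the uniform ball condition (UBC) with radius $r$ if every boundary point is touched by an interior and an exterior ball of radius $r$.

The first theorem answers the question in the physical dimensions.

\begin{theorem}\label{thm:3}
Let $n\in\{2,3\}$ and $r>0$.
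\begin{itemize}
\item[(i)] If the sets $E_t$, $t\in[0,T]$, satisfy the UBC with radius $r$, then the scheme is consistent on $[0,T]$ for every $\delta<r$.
\item[(ii)] For every $\lambda>1$ there is a smooth solution, satisfying the UBC with radius $r$ on its time interval, for which the scheme is inconsistent whenever $\delta\geq\lambda r$.
\end{itemize}
\end{theorem}

One might expect the same threshold in all dimensions, since $r$ is the distance up to which the projection is regular. This is false, and we find the correct order.

\begin{theorem}\label{thm:n}
There are absolute constants $c_*,C_*>0$ such that for all $n\geq2$ and $r>0$ the following holds.
\begin{itemize}
\item[(i)] If the sets $E_t\subset\R^n$, $t\in[0,T]$, satisfy the UBC with radius $r$, then the scheme is consistent on $[0,T]$ for every $\delta\leq c_*r\sqrt{\log n/n}$.
\item[(ii)] There is a smooth solution, satisfying the UBC with radius $r$ on its time interval, for which the scheme is inconsistent whenever $\delta\geq C_*r\sqrt{\log n/n}$.
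\end{itemize}
\end{theorem}

For convex sets the constraint can be removed.

\begin{theorem}\label{thm:convex}
Let $n\geq2$ and let $E_0$ be convex. Then for every finite $\delta$ the scheme is consistent on some interval $[0,T']$, $T'>0$. If $\pa E_0$ contains no open piece of a hyperplane, the same holds for $\delta=\infty$. One can take $T'=T$ if all the sets $E_t$ satisfy the respective assumption.
\end{theorem}

The three results follow from one criterion, in which the time step does not appear. Let $\mathcal C_\delta(E)$ be the family of sets $F$ of finite perimeter which satisfy the constraint in \eqref{eq:min} and $d_{H^{-1}}(F;E)=0$.

\begin{definition}\label{def:rigid}
The set $E$ is \emph{$\delta$-rigid} if $P(F)>P(E)$ for all $F\in\mathcal C_\delta(E)$ with $F\neq E$. For $\delta=\infty$ we also require that every supporting hyperplane of $E$ meets $\pa E$ in an $\H^{n-1}$-null set. The set $E$ is \emph{$\delta$-unstable} if $P(F)<P(E)$ for some $F\in\mathcal C_\delta(E)$.
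\end{definition}

\begin{theorem}\label{thm:crit}
Let $n\geq2$, $\delta\in(0,\infty]$, and let $(E_t)_{t\in[0,T]}$ be a classical solution.
\begin{itemize}
\item[(i)] If $E_0$ is $\delta$-rigid, the scheme is consistent on some interval $[0,T']$, $T'>0$. If all the sets $E_t$ are $\delta$-rigid, it is consistent on $[0,T]$.
\item[(ii)] If $E_0$ is $\delta$-unstable, the scheme is inconsistent.
\end{itemize}
\end{theorem}

We do not decide the borderline cases: a competitor with $P(F)=P(E)$, the value $\delta=r$ in Theorem \ref{thm:3}, and sets with flat facets when $\delta=\infty$. For $n\geq4$ we determine the threshold only up to absolute constants.

\subsection{Overview of the proof}
The condition $d_{H^{-1}}(F;E)=0$ says that $F$ and $E$ have the same mass on each normal fibre of $\pa E$. Slicing along these fibres, as in Gromov's proof of L\'evy's inequality \cite{Gr}, leads to a weighted isoperimetric problem on an interval. By a concavity argument of the kind used by Bobkov \cite{Bo}, the only competitor that matters exchanges the order of the two phases on the fibre. For $n\leq3$ and $\delta<r$ this never pays. In high dimension the weight is nearly Gaussian, and the exchange can profit from its skewness once the Gaussian tails at $\pm\delta$ are negligible. This explains the logarithm. The example which realizes the profit is built from a sum of many copies of a hexagonal eigenfunction of the Laplacian.

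For Theorem \ref{thm:crit} we reverse the order of the argument in \cite{CFJK}. We first construct smooth solutions of the Euler--Lagrange equations, and then show that they are the only minimizers. The second step uses a relative energy, a device taken from \cite{FHLS} (see also \cite{HL}), and needs no regularity theory for almost minimizers.

\section{Preliminaries}

\subsection{Notation}\label{sec:not}
Sets are identified up to null sets, and competitors have finite measure. A \emph{regular set} is a bounded open set $E$ of class $C^{4,\alpha}$. We write $\nu_E$ for its outer normal, $\kappa_i$ for its principal curvatures and $d_E$ for the signed distance, negative in $E$. We put $\cN_\sigma(\pa E)=\{|d_E|<\sigma\}$. The largest radius in the UBC is denoted by $r(E)$. By \cite[Theorem 4.19]{Fe}, if $\Theta$ is a diffeomorphism of $\R^n$ with $\|\Theta-\mathrm{id}\|_{C^2}\leq\eps$ and $\eps$ is small, then
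\begin{equation}\label{eq:fed}
r(\Theta(E))\geq(1-C\eps)\big(r(E)^{-1}+C\eps\big)^{-1}.
\end{equation}
In particular, $r(\cdot)$ is lower semicontinuous under $C^2$ convergence.

Let $A$ be a bounded open set of class $C^\infty$, with boundary $M$ and outer normal $\nu$. For $v:M\to(-r(A),r(A))$ we set $\Phi_v(x)=x+v(x)\nu(x)$, and we let $A_v$ be the deformation of $A$ with boundary $\Phi_v(M)$. Bounds and convergence of sets in $C^k$ or $C^{k,\alpha}$ refer to such height functions. We abbreviate $\|\cdot\|_{k+\alpha}=\|\cdot\|_{C^{k,\alpha}(M)}$.

A solution $(E_t)_{t\in[0,T]}$ of \eqref{eq:sd} is \emph{classical} if, locally in time, $E_t=A_{u(t)}$ with $u$ bounded in $C^{4,\alpha}(M)$ and of class $C^1$ in time with values in $C(M)$. By parabolic Schauder theory, the solution of \cite{EMS} starting from a set of class $C^5$ is classical as long as it exists and is embedded.

\subsection{Preliminary results}
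Let $E$ be regular. For $x\in\pa E$ let $I_x\ni0$ be the largest open interval on which $d_E(x+t\nu_E(x))=t$, and set
\[
J(x,t)=\prod_{i=1}^{n-1}(1+t\kappa_i(x)).
\]
The map $(x,t)\mapsto x+t\nu_E(x)$, $t\in I_x$, is a diffeomorphism onto an open set of full measure, with Jacobian $J>0$, see \cite{CM}. Writing $F_x=\{t\in I_x:x+t\nu_E(x)\in F\}$, we therefore have
\[
d_{H^{-1}}(F;E)=\|\xi_{F,E}\|_{H^{-1}},\qquad \xi_{F,E}(x):=\int_{I_x}(\chi_{F_x}-\chi_{E_x})J(x,t)\,dt .
\]
Here $\|\xi\|_{H^{-1}}$ is the supremum of $\int_{\pa E}f\xi$ over $f\in C^1(\pa E)$ with $\|\nabla_{\pa E}f\|_{L^2}\leq1$. If it is finite, then $|\int f\xi|\leq\|\xi\|_{H^{-1}}\|\nabla_{\pa E}f\|_{L^2}$ for all $f\in C^1(\pa E)$. In particular, $d_{H^{-1}}(F;E)<\infty$ implies $|F|=|E|$, and $d_{H^{-1}}(F;E)=0$ means $\xi_{F,E}=0$.

If $F$ has finite perimeter, then by slicing \cite[Section 3.11]{AFP} almost every $F_x$ is a locally finite union of intervals, and
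\begin{equation}\label{eq:slice}
P(F)\geq\int_{\pa E}\sum_{t\in I_x\cap\pa F_x}J(x,t)\,d\H^{n-1}(x).
\end{equation}
The upward jumps of $\chi_{F_x}$ contribute at most $\H^{n-1}(\pa^*F\cap\{\nu_F\cdot\nabla d_E<0\})$ to the right-hand side.

We also need a discrete Schauder estimate. Let $L=\omega+\la a,\bar\nabla^4\,\cdot\,\ra$, where $\bar\nabla$ is the connection of $M$, $a=g^{-1}\otimes g^{-1}$ for a metric $g$ of class $C^{3,\alpha}$, and $\omega$ is a large constant. We use the following standard facts, see \cite[Sections 2.2 and 3.2]{Lu}, which pass to $M$ by a partition of unity. The operator $-L$ generates an exponentially decaying analytic semigroup on $C(M)$. It is an isomorphism from $C^{4,\alpha}(M)$ to $C^\alpha(M)$. With $\theta=\alpha/4$, an equivalent norm on $C^\alpha(M)$ is $[f]=\sup_{s>0}s^{1-\theta}\|Le^{-sL}f\|_\infty$. The next lemma is of a well known type \cite{AS}, and we include the short proof.

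\begin{lemma}\label{lem:max}
There is $C_0\geq1$, independent of $h$ and $k$, such that if $(v_j-v_{j-1})/h+Lv_j=f_j$ for $1\leq j\leq k$, then
\[
\|v_k\|_{4+\alpha}+h^{-1}\|v_k-v_{k-1}\|_\alpha\leq C_0\big(\|v_0\|_{4+\alpha}+\max_j\|f_j\|_\alpha\big).
\]
\end{lemma}

\begin{proof}
We have $v_k=(1+hL)^{-k}v_0+h\sum_{j=1}^k(1+hL)^{-j}f_{k+1-j}$ and
\[
(1+hL)^{-j}=\int_0^\infty p_j(\sigma)e^{-\sigma L}\,d\sigma,\qquad p_j(\sigma)=\frac{\sigma^{j-1}e^{-\sigma/h}}{h^j(j-1)!}.
\]
Note that $\int p_j=1$ and $h\sum_{j\geq1}p_j=1$. Since $\|L^2e^{-sL}f\|_\infty\leq Cs^{\theta-2}[f]$, we get
\[
[Lv_k]\leq C[Lv_0]+C\max_j[f_j]\,\sup_{s>0}s^{1-\theta}\int_0^\infty(s+\sigma)^{\theta-2}d\sigma .
\]
The supremum is finite. The difference quotient is then bounded by the equation.
\end{proof}

\section{Geometric estimates}

\subsection{Rigid sets}

\begin{proposition}\label{prop:rigid}
There is an absolute constant $c_*>0$ such that a regular set $E\subset\R^n$ satisfies $P(F)>P(E)$ for all $F\in\mathcal C_\delta(E)\setminus\{E\}$ in each of the following cases:
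\begin{itemize}
\item[(a)] $E$ is convex and $\delta\in(0,\infty]$;
\item[(b)] $n\leq3$ and $\delta<r(E)$;
\item[(c)] $\delta\leq c_*r(E)\sqrt{\log n/n}$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:slice} it suffices to show that $\sum_{t\in\pa F_x}J(t)>1$ whenever $F_x\neq E_x$ and the two sets have the same $J$-measure. We omit $x$ from $J$.

In case (a), $I_x\supset[0,\infty)$ and $J\geq1$ there. The set $F_x$ omits a part of $E_x$, contains a part of $(0,\infty)$ and has finite measure. So it has at least two boundary points, one of them positive, and the claim follows.

In the other cases we scale so that $r(E)=1$. Then $|\kappa_i|\leq1$ and $\delta<1$. The boundary of $F_x$ consists of an odd number $m\geq3$ of points $t_1<\dots<t_m$ in $[-\delta,\delta]$. Put $v(t)=\int_0^tJ$ and $v_i=v(t_i)$. Then $(v_i)$ belongs to the polytope
\[
v(-\delta)\leq v_1\leq\dots\leq v_m\leq v(\delta),\qquad v_1-v_2+\dots+v_m=0 .
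\]
The function $I=J\circ v^{-1}$ is concave, because $I'\circ v=(\log J)'$ is nonincreasing. Hence $\sum I(v_i)$ attains its minimum on the polytope at an extreme point. At such a point the $v_i$ take at most one value other than $v(\pm\delta)$, since two such values could be moved simultaneously in both directions. Deleting two equal consecutive entries preserves the constraint and strictly lowers the sum. After all such deletions we are left either with the single entry $0$, where $I(0)=1$, or with three entries $v(-\delta),v(s),v(\delta)$. So it is enough to prove
\begin{equation}\label{eq:flip}
J(-\delta)+J(s)+J(\delta)>1,\qquad\text{where}\quad\int_s^\delta J\,dt=\int_{-\delta}^0J\,dt .
\end{equation}
This statement is invariant under $t\mapsto-t$, so we assume $H=\sum\kappa_i\geq0$.

\emph{Case} (b). If $J(\delta)\geq1$ there is nothing to prove. Otherwise $J=1+Ht+Kt^2$ with $K<0$ and $s_0:=H/|K|<\delta$. We have $J(s_0-t)=J(t)$, and $J\geq1$ on $[0,s_0]$. Moreover,
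\[
\int_{s_0}^\delta J=\int_{s_0-\delta}^0J\leq\int_{-\delta}^0J\leq\int_0^\delta J .
\]
Thus $s\in[0,s_0]$, and \eqref{eq:flip} holds.

\emph{Case} (c). If $\delta\leq n^{-1/2}$, then
\[
J(\delta)+J(-\delta)\geq2\prod_i(1-\kappa_i^2\delta^2)^{1/2}\geq2(1-1/n)^{(n-1)/2}>1 .
\]
Hence, by decreasing $c_*$, we need only treat large $n$ and $\delta=\frac12\sqrt{\log n/n}$. Let $\beta=\sum\kappa_i^2\leq n$, which we may assume positive, and set
\[
\tilde J(t)=e^{Ht-\beta t^2/2},\qquad s_0=2H/\beta,\qquad\eps=n\delta^3,\qquad\gamma=n^{-1/8}.
\]
Then $|\log(J/\tilde J)|\leq\eps$ on $[-\delta,\delta]$ and $\tilde J(\delta)\geq\gamma$. If \eqref{eq:flip} fails, then $\tilde J(s)\leq e^\eps-\gamma\leq1-\gamma/2$, and so $s\notin[0,s_0]$. Let $\sigma\in(0,\delta]$ be the distance of $s$ from $[0,s_0]$. By the symmetry $\tilde J(s_0-t)=\tilde J(t)$ we have $\tilde J(-\sigma)=\tilde J(s)$.

Put $\tilde m=\int_{-\delta}^0\tilde J\leq\min\{\delta,1/H\}$. If $s<0$, then $\int_s^\delta\tilde J\geq\tilde m+\int_{-\sigma}^0\tilde J$. If $s>s_0$, then $\int_s^\delta\tilde J\leq\tilde m-\int_{-\sigma}^0\tilde J$. In both cases the definition of $s$ gives $\int_{-\sigma}^0\tilde J\leq(e^{2\eps}-1)\tilde m\leq3\eps\tilde m$. Therefore
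\[
\frac\gamma2\leq1-\tilde J(-\sigma)\leq(H+n\delta)\int_{-\sigma}^0\tilde J\leq3\eps(1+n\delta^2)\leq Cn^{-1/2}(\log n)^{5/2},
\]
which is false for large $n$.
\end{proof}

\subsection{Unstable sets}

\begin{proposition}\label{prop:layers}
For every $n\geq2$ and $\lambda>1$ there is a smooth bounded set $E\subset\R^n$ which is $\delta$-unstable for some $\delta<\lambda r(E)$.
\end{proposition}

\begin{proof}
We use coordinates $(s,z,y)\in\R\times\R^{n-2}\times\R$. For small $\eps>0$ let
\[
\Theta(s,z,y)=\big(s,z,y+\eps\cos s\,\cos(\pi y/2)\big),\qquad E^\infty=\Theta\Big(\bigcup_{j\in\mathbb Z}\{4j<y<4j+2\}\Big).
\]
The set $E^\infty$ is bounded by the graphs $\Gamma_j=\{y=2j+(-1)^j\eps\cos s\}$ and is symmetric in each hyperplane $\{y=2j+1\}$. By this symmetry, points of the strip $\{|y|<1\}$ are closer to $\Gamma_0$ than to any other $\Gamma_j$. As $\Gamma_0$ satisfies the UBC with radius $1/\eps$, the strip is foliated by normal segments of $\Gamma_0$, each contained in a fibre of $\pa E^\infty$.

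Parametrize these segments by arclength $t\in(t_-,t_+)$, with $t=0$ on $\Gamma_0$ and $t$ increasing upwards. Their direction is $(\eps\sin s,0,1)+O(\eps^2)$, and $J=1+\kappa t$, where
\[
t_\pm=\pm1-\eps\cos s+O(\eps^2),\qquad\kappa=\eps\cos s+O(\eps^2).
\]
All errors are in the $C^1$ norm. On each segment we exchange the order of the two phases and keep their $J$-measures. The new interface is at $t=\sigma(s)$, where $\int_\sigma^{t_+}J=\int_{t_-}^0J$. This reads
\[
\sigma+\tfrac\kappa2\sigma^2=t_++t_-+\tfrac\kappa2(t_+^2+t_-^2),\qquad\text{so that}\qquad\sigma=-\eps\cos s+O(\eps^2).
\]
The new interface is thus a $2\pi$-periodic graph with slope $O(\eps^2)$. Its profile has length $2\pi+O(\eps^4)$ per period, while that of $\Gamma_0$ has length $2\pi+\frac\pi2\eps^2+O(\eps^4)$. We extend the new set by reflections to a set $F^\infty$, which has no boundary on the hyperplanes $\{y=2j+1\}$.

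For an integer $m$, the box $Q=(-2\pi m,2\pi m)\times(-m,m)^{n-2}\times(-2m-1,2m+1)$ is a union of normal segments, up to a null set. Replacing $E^\infty$ by $F^\infty$ in $Q$ changes the perimeter by at most $-c\eps^2m^n+\H^{n-1}(\pa Q)$. We fix $m$ so large that this is negative. Note that $|d_{E^\infty}|\leq1+\eps$.

It remains to make the set bounded. Let $D\subset\{|y|\leq\eps\}$ be a smooth convex body which agrees with this slab in a large ball, and let $K=\{\mathrm{dist}(\cdot,D)<1-\eps\}$. The union of the translates $K+(4j+1)e_n$, $|j|\leq m+2$, satisfies the UBC with radius $1-\eps$. Its image $E$ under $\Theta$ agrees with $E^\infty$ within distance $3$ of $Q$, so $E$ is $(1+\eps)$-unstable. By \eqref{eq:fed}, $r(E)\geq1-C\eps$ with $C$ independent of $m$.
\end{proof}

\begin{proposition}\label{prop:high}
There is an absolute constant $C$ such that for all large $n$ there is a smooth bounded set $E\subset\R^n$ which is $\delta$-unstable for some $\delta\leq Cr(E)\sqrt{\log n/n}$.
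\end{proposition}

\begin{proof}
Let $N=\lfloor(n-1)/2\rfloor$ and $\delta=3\sqrt{\log N}$. In this proof $c$ and $C$ are absolute constants. We use a large absolute constant $\Lambda$, to be fixed at the end, and assume that $N$ is large in terms of $\Lambda$. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Hilbert--Schmidt norm.

\emph{Step 1: a hypersurface with almost constant curvature statistics.}
Let $k_1,k_2,k_3\in\R^2$ be unit vectors with zero sum, and let $g(z)=\sum_j\cos(k_j\cdot z)$. This function is periodic and $\Delta g=-g$. Its mean is zero, and $g^2$, $|\nabla g|^2$ and $\tr(D^2g)^2$ have mean $3/2$. A product of three of the cosines has nonzero mean, equal to $1/4$, only when the three indices are distinct. Since $k_i\cdot k_j=-1/2$ for $i\neq j$, the mean of $\tr(D^2g)^3$ is $-6\cdot\frac14\cdot(-\frac12)^3=\frac3{16}$.

Group the first $2N$ coordinates of $x\in\R^{n-1}$ into $z_1,\dots,z_N\in\R^2$, and set
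\[
u(x)=\sum_{i=1}^Ng(z_i),\qquad Q=\Big|\frac{|\nabla u|^2}N-\frac32\Big|+\Big|\frac{\tr(D^2u)^2}N-\frac32\Big|+\Big|\frac{\tr(D^2u)^3}N-\frac3{16}\Big|.
\]
Each of the functions $U=u,\ |\nabla u|^2,\ \tr(D^2u)^2,\ \tr(D^2u)^3$ is a sum of $N$ copies of a fixed periodic function of $z_i$. Hence, for unit vectors $e$,
\begin{equation}\label{eq:block}
|\nabla U|+|D^2U|\leq C\sqrt N,\qquad\|D^2U\|+|\pa_eD^2U|\leq C .
\end{equation}
By Hoeffding's inequality the periodic set $\{Q>0.01\}$ has density at most $Ce^{-cN}$. By the central limit theorem the set $Z=\{\Lambda\sqrt N\leq-u\leq2\Lambda\sqrt N\}$ has density at least $c_\Lambda>0$. The function $Q_m=Q+(|x|-m)_+$ is $C$-Lipschitz, and for $m$ large
\[
|Z\cap\{Q_m\leq0.01\}|\geq\tfrac12c_\Lambda|B_m|,\qquad|\{0.01<Q_m<0.02\}|\leq Ce^{-cN}|B_m| .
\]
On $\{Q<0.03\}$ we have $N\leq|\nabla u|^2\leq2N$. We apply the coarea formula first to $u$, and then to $Q_m$ on a level set of $u$. This gives $\ell\in[-2\Lambda\sqrt N,-\Lambda\sqrt N]$ and $\eps\in(0.01,0.02)$ such that the hypersurface $\Omega=\{u=\ell,\ Q_m<\eps\}\subset\R^{n-1}$ is nonempty and its relative boundary satisfies
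\begin{equation}\label{eq:cheeger}
\H^{n-3}(\pa\Omega)\leq C_\Lambda e^{-cN}\H^{n-2}(\Omega).
\end{equation}

Orient $\Omega$ by $\nu=\nabla u/|\nabla u|$ and let $\Pi=I-\nu\otimes\nu$. Its second fundamental form and mean curvature are
\[
B=\frac{\Pi\,D^2u\,\Pi}{|\nabla u|},\qquad H=-\frac{\ell+D^2u[\nu,\nu]}{|\nabla u|},
\]
where we used $\Delta u=-u$. The matrix $\Pi D^2u\,\Pi$ differs from $D^2u$ by a matrix of bounded norm and rank at most two. So on $\overline\Omega$, with $\beta=\tr B^2$ and $\tau=\tr B^3$,
\begin{equation}\label{eq:stat}
\|B\|\leq\frac C{\sqrt N},\qquad\frac\Lambda2\leq H\leq3\Lambda,\qquad\frac12\leq\beta\leq2,\qquad\frac c{\sqrt N}\leq\tau\leq\frac C{\sqrt N}.
\end{equation}
For a unit tangent vector $e$, \eqref{eq:block} gives $|\pa_e\nu|\leq CN^{-1/2}$ and $|\pa_e(|\nabla u|^{-1})|\leq C/N$. Since $\ell$ is constant on $\Omega$, it follows that
\begin{equation}\label{eq:der}
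|\pa_eB|+|\pa_eH|\leq C_\Lambda N^{-1/2}.
\end{equation}

\emph{Step 2: the gain on a fibre.}
Let $J(t)=\det(I+tB)$, $\tilde J(t)=e^{Ht-\beta t^2/2}$ and $s_0=2H/\beta$, and define $s:\Omega\to(-\delta,\delta)$ as in \eqref{eq:flip}. By \eqref{eq:stat}, for $|t|\leq\delta$,
\[
J(t)=\tilde J(t)\Big(1+\frac\tau3t^3+O\Big(\frac{t^4+t^6}N\Big)\Big),\qquad\text{and}\qquad \tilde J(\pm\delta)\leq N^{-2}.
\]
Recall that $\tilde J(s_0-t)=\tilde J(t)$, so that $\tilde J(s_0)=1$ and $\tilde J'(s_0)=-H$. The equation for $s$ first gives $s=s_0+O_\Lambda(N^{-1/2})$, and then
\[
s-s_0=\frac\tau3\int_0^\infty\big((s_0+t)^3+t^3\big)e^{-Ht-\beta t^2/2}\,dt+O_\Lambda(N^{-1}).
\]
The integrand is at least $(s_0^3+3s_0^2t)(1-\beta t^2/2)e^{-Ht}$. Hence
\[
J(s)=1+\frac\tau3s_0^3-H(s-s_0)+O_\Lambda(N^{-1})\leq1+\frac\tau3\Big(-\frac{4H}{\beta^2}+\frac{36}{\beta H}\Big)+O_\Lambda(N^{-1}).
\]
For $\Lambda\geq24$ the bracket is at most $-H/2$. Next,
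\[
\pa_e\log J=t\,\pa_eH-t^2\,\tr\big((I+tB)^{-1}B\,\pa_eB\big),
\]
which by \eqref{eq:der} is at most $C_\Lambda(|t|+t^2)N^{-1/2}$ in absolute value. Differentiating the equation for $s$, we get $|\nabla_\Omega s|\leq C_\Lambda N^{-1/2}$. The normal graph of $s$ therefore has area element at most $J(s)(1+C_\Lambda/N)$, and
\begin{equation}\label{eq:gain}
J(-\delta)+J(\delta)+J(s)(1+C_\Lambda/N)-1\leq-c\Lambda N^{-1/2}.
\end{equation}

\emph{Step 3: a set with $r(E)\geq c\sqrt N$.}
The level set $\{u=\ell\}$ may pass near critical points of $u$. We use the last coordinate $y$ to remove them. Let $\omega:\R^{n-1}\to[0,1]$ be a smooth compactly supported function, equal to $1$ on $B_{m+2}$, and put $q=\omega^2|\nabla u|^2/N$. If $\omega$ varies slowly enough, then by \eqref{eq:block}
\[
\|D^2(\omega u)\|\leq C,\quad|\nabla(\omega u)|\geq\sqrt{Nq}-1,\quad|\nabla q|\leq CN^{-1/2},\quad\|D^2q\|\leq CN^{-1}.
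\]
Fix a smooth function $\varphi$ with $\varphi=0$ on $(-\infty,1/2]$ and $\varphi=1$ on $[1,\infty)$. For a small absolute constant $\eps_1$, fix a smooth function $\sigma$ with $\sigma(t)=t$ for $|t|\leq\eps_1$, with $|\sigma|\leq2\eps_1$ and with bounded derivatives. Define
\[
f(x,y)=\omega(x)u(x)+\sqrt N\,y-N\sigma\big(y/\sqrt N\big)\varphi(q(x)).
\]
Then $\|D^2f\|\leq C$. Where $q\leq1/2$ we have $\pa_yf=\sqrt N$. Where $q\geq1/2$ we have $|\nabla_xf|\geq\sqrt{N/2}-1-C\eps_1\sqrt N\geq\sqrt N/2$, by the choice of $\eps_1$. So $|\nabla f|\geq\sqrt N/2$ everywhere, and by Taylor's formula $\{f<\ell\}$ satisfies the UBC with radius $c\sqrt N$.

Outside a compact set, $\{f<\ell\}$ is a half-space. Far away from this compact set we replace the half-space by a large dilation of a smooth convex body with a flat facet. We obtain a smooth bounded set $E$ with $r(E)\geq c\sqrt N>\delta$. Near $\Omega'=\Omega\times(-\eps_1\sqrt N,\eps_1\sqrt N)$ we have $f=u$. Thus $\Omega'\subset\pa E$, and its fibres have the Jacobian $J$ of Step 2.

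\emph{Step 4: the competitor.}
On each fibre over $\Omega'$ we replace $(-\delta,0)$ by $(s,\delta)$, and we leave $E$ unchanged elsewhere. This defines $F\in\mathcal C_\delta(E)$. Over $\Omega'$ the change of perimeter is controlled by \eqref{eq:gain}. Since $J\leq e^{Ht}$, we have $\int_{-\delta}^0J\leq2/\Lambda$. So the new boundary in each of the two hyperplanes $\{|y|=\eps_1\sqrt N\}$ has area at most $4\Lambda^{-1}\H^{n-2}(\Omega)$. The new boundary over $\pa\Omega$ has area at most $C_\Lambda\delta\sqrt N\,\H^{n-3}(\pa\Omega)$. By \eqref{eq:cheeger},
\[
P(F)-P(E)\leq\big(-c\eps_1\Lambda+8\Lambda^{-1}+C_\Lambda Ne^{-cN}\big)\H^{n-2}(\Omega).
\]
This is negative if we fix $\Lambda$ large and then take $N$ large.
\end{proof}

\subsection{Minimality of smooth steps}

\begin{lemma}\label{lem:compact}
Let $E_*$ be a regular $\delta$-rigid set and let $E_j\to E_*$ in $C^2$. Assume that $F_j\Delta E_j\subset\{|d_{E_j}|\leq\delta\}$, that $d_{H^{-1}}(F_j;E_j)\to0$ and that $\limsup_jP(F_j)\leq P(E_*)$. Then $|F_j\Delta E_*|\to0$.
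\end{lemma}

\begin{proof}
Since $\pi_{E_j}\to\pi_{E_*}$ almost everywhere, the assumptions give
\begin{equation}\label{eq:push}
\int_{F_j}\phi\circ\pi_{E_j}\,dx\to\int_{E_*}\phi\circ\pi_{E_*}\,dx\qquad\text{for all }\phi\in C^1_c(\R^n).
\end{equation}
We claim that no mass escapes to infinity. This is clear for finite $\delta$. Let $\delta=\infty$ and suppose that $|F_j\setminus B_{R_j}|\geq c>0$ along a subsequence, with $R_j\to\infty$. Summing the relative isoperimetric inequality over a lattice of unit cubes, we find cubes $Q_j$ with centres $y_j\to\infty$ and $|F_j\cap Q_j|\geq c'>0$. We may assume $y_j/|y_j|\to e$.

For $y\in Q_j$ and $x'\in\pa E_j$, the inequality $|y-\pi_{E_j}(y)|\leq|y-x'|$ gives $y\cdot(x'-\pi_{E_j}(y))\leq C$. So the sets $\pi_{E_j}(Q_j)$ accumulate only on the set $S\subset\pa E_*$ where $x\cdot e$ is maximal. By \eqref{eq:push}, $|E_*\cap\pi_{E_*}^{-1}(S)|\geq c'$. This is impossible, because $\H^{n-1}(S)=0$.

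Thus every subsequence has a further subsequence which converges in $L^1$ to a set $F$ with $P(F)\leq P(E_*)$. By \eqref{eq:push}, $F\in\mathcal C_\delta(E_*)$. Rigidity gives $F=E_*$.
\end{proof}

Let $E$ and $G$ be regular sets such that $G$ is a small normal deformation of $E$, with height function $\psi$. We call $(E,G)$ an \emph{$h$-step} if
\begin{equation}\label{eq:EL}
\xi_{G,E}=h\Delta_{\pa E}\mu,\qquad\text{where}\quad\mu(x)=H_G(x+\psi(x)\nu_E(x)).
\end{equation}
This is the Euler--Lagrange equation of \eqref{eq:min}, compare \cite[Section 4]{CFJK}.

\begin{proposition}\label{prop:minimal}
Let $E_*$ be a regular $\delta$-rigid set. If $h$ is small and $(E,G)$ is an $h$-step with $E$ and $G$ close enough to $E_*$ in $C^3$, then $G$ is the unique minimizer of \eqref{eq:min}.
\end{proposition}

\begin{proof}
Otherwise there are $h_j\to0$, $h_j$-steps $(E_j,G_j)$ with $E_j,G_j\to E_*$ in $C^3$, and admissible sets $F_j\neq G_j$ with $\cF_{h_j}(F_j;E_j)\leq\cF_{h_j}(G_j;E_j)$. We drop the index $j$. Constants below do not depend on it. By \eqref{eq:EL},
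\[
\cF_h(G;E)=P(G)+\tfrac h2\|\nabla_{\pa E}\mu\|_{L^2}^2\to P(E_*).
\]
So Lemma \ref{lem:compact} gives $|F\Delta G|\to0$.

\emph{Step 1: the relative energy.}
Put $\chi=\chi_F-\chi_G$ and $\zeta=\xi_{F,E}-\xi_{G,E}$. In the identity
\[
\frac1{2h}\|\xi_{F,E}\|_{H^{-1}}^2=\sup_f\int_{\pa E}\Big(f\xi_{F,E}-\frac h2|\nabla_{\pa E}f|^2\Big)
\]
we replace $f$ by $f-\mu$ and use \eqref{eq:EL}. This yields
\begin{equation}\label{eq:square}
\cF_h(F;E)-\cF_h(G;E)=P(F)-P(G)-\int\chi\,\mu\circ\pi_E\,dx+\frac1{2h}\|\zeta\|_{H^{-1}}^2 .
\end{equation}
Let $\Sigma=\pa G$, $\varrho=r(E_*)/4$, $\cN=\cN_\varrho(\Sigma)$ and $\vartheta=\min\{|d_G|,\varrho\}$. The field $X=(1-\vartheta^2/\varrho^2)\nabla d_G$ is Lipschitz and vanishes outside $\cN$. Define $\cE\geq0$ and $\lambda>0$ by
\[
\cE=\int_{\pa^*F}(1-X\cdot\nu_F)\,d\H^{n-1},\qquad\lambda^2=\int|\chi|\vartheta\,dx ,
\]
and note that $\lambda\to0$. The divergence theorem gives $P(F)-P(G)=\cE+\int\chi\,\div X$. The functions $\div X$ and $\mu\circ\pi_E$ are uniformly bounded, and in $\cN$ both equal $H_G\circ\pi_G+O(|d_G|)$. Hence $|\div X-\mu\circ\pi_E|\leq C\vartheta$, and \eqref{eq:square} implies
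\begin{equation}\label{eq:basic}
\cE+\frac1{2h}\|\zeta\|_{H^{-1}}^2\leq C\lambda^2 .
\end{equation}
Let $\nu_F^\top$ be the part of $\nu_F$ orthogonal to $\nabla d_G$. On $\pa^*F$ the integrand of $\cE$ is at least $\vartheta^2/\varrho^2$. In $\cN$ it is also at least $\frac12|\nu_F^\top|^2$, and it is at least $1$ where $\nu_F\cdot\nabla d_G\leq0$.

\emph{Step 2: the part far from $\Sigma$.}
Since $\vartheta=0$ on $\Sigma$, the function $\chi\vartheta^2$ has total variation at most $\varrho^2\cE+2\lambda^2\leq C\lambda^2$. By the Sobolev inequality,
\begin{equation}\label{eq:far}
|(F\Delta G)\setminus\cN|\leq C\lambda^{2n/(n-1)}=o(\lambda^2).
\end{equation}

\emph{Step 3: the part near $\Sigma$.}
For $x\in\Sigma$ define
\[
\eta(x)=\int_{-\varrho}^\varrho\chi(x+t\nu_G(x))\,dt,\qquad q(x)=\int_{-\varrho}^\varrho t\,\chi(x+t\nu_G(x))\,dt .
\]
As $t\chi=|t||\chi|$, \eqref{eq:far} gives $c\lambda^2\leq\int_\Sigma q\leq C\lambda^2$. Moreover $(\int|\chi|\,dt)^2\leq4q$, and so $\|\eta\|_{L^1}+|F\Delta G|\leq C\lambda$. In the coordinates $(x,t)$ the function $\chi_G$ does not depend on $x$. Therefore
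\[
|D\eta|(\Sigma)\leq C\int_{\pa^*F\cap\cN}|\nu_F^\top|\leq C\sqrt{P(F)\cE}\leq C\lambda,\qquad|Dq|(\Sigma)\leq C\int_{\pa^*F\cap\cN}\vartheta\,|\nu_F^\top|\leq C\lambda^2 .
\]
By slicing, $t\mapsto\chi_F(x+t\nu_G(x))$ is nonincreasing on $(-\varrho,\varrho)$ for all $x$ outside a set of measure at most $C\cE\to0$. For those $x$ we have $q=\eta^2/2$.

We identify $\Sigma$ with $\pa E_*$ through $\pi_{E_*}$. By compactness in $BV$, along a subsequence $\eta/\lambda\to\bar\eta$ and $q/\lambda^2\to\bar q$ in $L^1(\pa E_*)$. Then $\bar q=\bar\eta^2/2$ and $\int\bar q>0$. On the other hand, $\pi_E-\pi_G\to0$ uniformly in $\cN$. So for $\phi\in C^1_c(\R^n)$, by \eqref{eq:far} and \eqref{eq:basic},
\[
\int_\Sigma\phi\,\eta=\int\chi\,\phi\circ\pi_E\,dx+o(\lambda)=\int_{\pa E}\phi\,\zeta+o(\lambda)=O(\sqrt h\,\lambda)+o(\lambda).
\]
Hence $\bar\eta=0$, a contradiction.
\end{proof}

\section{Regularity estimates for the flow}

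Throughout this section $E_*=A_{u_*}$ is a fixed regular $\delta$-rigid set, and
\[
\cU=\{v\in C^{4,\alpha}(M):\|v-u_*\|_{C^4}\leq\rho\}
\]
for a small $\rho>0$. For an immersion $Y$ of $M$, let $\Delta_Y$ be the Laplacian of the induced metric. Let $g_v$ be the metric induced by $\Phi_v$, and put $H_v=H_{A_v}\circ\Phi_v$ and $b_v=\nu\cdot(\nu_{A_v}\circ\Phi_v)>0$. Equation \eqref{eq:sd} becomes $\pa_tu=\cS(u)$, where
\[
\cS(v)=b_v^{-1}\Delta_{\Phi_v}H_v=-\la a(v),\bar\nabla^4v\ra+\mathcal G(x,v,\bar\nabla v,\bar\nabla^2v,\bar\nabla^3v).
\]
Here $\mathcal G$ is smooth, and $a(v)=g_v^{-1}\otimes g_v^{-1}$ is a smooth function of $(x,v,\bar\nabla v)$. We apply Lemma~\ref{lem:max} to $L=\omega+\la a(u_*),\bar\nabla^4\,\cdot\,\ra$.

\begin{lemma}\label{lem:structure}
For small $\rho$ there are constants $c,C,C_1$, independent of $\rho$, such that for $v,w\in\cU$ and $z=w-v$
\begin{gather}
\|\cS(w)+Lw\|_\alpha\leq C_1\rho\|w\|_{4+\alpha}+C_1,\label{eq:tame}\\
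\int_Mz\,(\cS(w)-\cS(v))\leq-c\|z\|_{H^2}^2+C\|z\|_{L^2}^2,\qquad\|\cS(w)-\cS(v)\|_{H^{-2}}\leq C\|z\|_{H^2}.\label{eq:garding}
\end{gather}
Moreover, $(A_v,A_w)$ is an $h$-step if and only if
\begin{equation}\label{eq:step}
\frac{w-v}h=\cS(w)+\cR(v,w),
\end{equation}
where $\cR(v,\cdot)$ is independent of $h$ and continuous from $C^4$ to $C^0$. If $\|v\|_{4+\alpha},\|w\|_{4+\alpha}\leq R$, then
\begin{equation}\label{eq:rem}
\|\cR(v,w)\|_\alpha\leq C(R)\|z\|_{2+\alpha},\qquad\|\cR(v,w)\|_{L^2}\leq C(R)\|z\|_{H^2}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:tame} follows from $\|a(w)-a(u_*)\|_\alpha\leq C\rho$, since $\cU$ is bounded in $C^{3,\alpha}$. Next,
\[
\cS(w)-\cS(v)=-\la a(w),\bar\nabla^4z\ra+\sum_{j=0}^3\la p_j,\bar\nabla^jz\ra,
\]
with $a(w)$ bounded in $C^2$, $p_3$ bounded in $C^1$ and the other $p_j$ bounded. Integration by parts gives the second inequality in \eqref{eq:garding}. It also shows that the integral in \eqref{eq:garding} equals
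\[
-\int_M(g_w^{ij}\bar\nabla^2_{ij}z)^2+O(\|z\|_{H^2}\|z\|_{H^1}).
\]
The elliptic $H^2$ estimate and interpolation give the first inequality.

Let $E=A_v$ and $G=A_w$. Near $\pa E$ the function $d_E$ is bounded in $C^{4,\alpha}$ by $C(R)$. Set
\[
\beta=\int_0^1\nu\cdot\nabla d_E(\Phi_v+sz\nu)\,ds,\qquad W=\beta\,\nabla d_E\circ\Phi_w ,
\]
both bounded in $C^{3,\alpha}$. Then $d_E\circ\Phi_w=\beta z$, and $Y:=\pi_E\circ\Phi_w=\Phi_w-zW$ is a diffeomorphism of $M$ onto $\pa E$. With $\mu$ as in \eqref{eq:EL},
\[
\mu\circ Y=H_w,\qquad\xi_{G,E}\circ Y=bz,\qquad b:=\beta\int_0^1J(Y,s\beta z)\,ds .
\]
For small $\rho$ the function $b$ is bounded away from zero. So \eqref{eq:EL} is equivalent to \eqref{eq:step} with
\[
\cR(v,w)=b^{-1}\Delta_YH_w-b_w^{-1}\Delta_{\Phi_w}H_w ,
\]
and the continuity is clear. The differences $b-\beta$, $\beta-b_v$ and $b_v-b_w$ are linear combinations of $z$ and $\bar\nabla z$ with coefficients bounded in $C^\alpha$. The coefficients of $\Delta_Y$ are smooth functions of $\bar\nabla Y$ and $\bar\nabla^2Y$, and $Y-\Phi_w=-zW$. Since $H_w$ is bounded in $C^{2,\alpha}$, we conclude that $\cR=\sum_{j\leq2}\la c_j,\bar\nabla^jz\ra$ with $\|c_j\|_\alpha\leq C(R)$. This proves \eqref{eq:rem}.
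\end{proof}

We now fix $\rho$ so small that $C_0C_1\rho\leq1/2$ and that Proposition \ref{prop:minimal} applies to all sets $A_v$ with $v\in\cU$.

\begin{proposition}\label{prop:local}
For every $K$ there are $h_0$ and $K'$ with the following property. Let $u$ be a classical solution of $\pa_tu=\cS(u)$ on $[t_1,t_2]$, $t_2-t_1\leq1$, with $\|u(t)-u_*\|_{C^4}\leq\rho/2$ and $\|u(t)\|_{4+\alpha}\leq K$. Let $h\leq h_0$, $\|v_0\|_{4+\alpha}\leq K$ and $\|v_0-u(t_1)\|_{L^2}\leq Kh$. Then, as long as $s_k:=t_1+kh\leq t_2$, the $k$-th step of the scheme starting from $A_{v_0}$ has a unique minimizer $A_{v_k}$, and
\[
\|v_k\|_{4+\alpha}+h^{-1}\|v_k-v_{k-1}\|_\alpha+h^{-1}\|v_k-u(s_k)\|_{L^2}\leq K'.
\]
\end{proposition}

\begin{proof}
Put $K_1=2C_0(K+C_1+1)$ and $R=2C_0(K_1+C_1+1)$. We construct by induction solutions $v_k$ of \eqref{eq:step}, with $v=v_{k-1}$, such that
\begin{equation}\label{eq:ind}
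\|v_k\|_{4+\alpha}\leq K_1,\qquad\|v_k-u_*\|_{C^4}\leq\tfrac34\rho .
\end{equation}
By Proposition \ref{prop:minimal} these are the unique minimizers. For $k=0$ and small $h$, \eqref{eq:ind} holds by interpolation. Assume that it holds up to $k-1$. Constants below depend on $K$, but not on $k$ or $h$.

\emph{Step 1: existence.}
Let $v=v_{k-1}$ and
\[
\mathcal K=\{w:\|w\|_{4+\alpha}+h^{-1}\|w-v\|_\alpha\leq R\}.
\]
This set is nonempty, convex and compact in $C^4$. For $w\in\mathcal K$, interpolation gives $\|w-v\|_{C^4}\leq Ch^{\alpha/4}$ and $\|w-v\|_{2+\alpha}\leq Ch^{1/2}$. So for small $h$ we have $w\in\cU$ and $\|\cR(v,w)\|_\alpha\leq1$. Define $\tilde w$ by
\[
\frac{\tilde w-v}h+L\tilde w=\cS(w)+Lw+\cR(v,w).
\]
By Lemma \ref{lem:max} and \eqref{eq:tame}, $\tilde w\in\mathcal K$. The map $w\mapsto\tilde w$ is continuous from $C^4$ to $C^0$, and these two topologies agree on $\mathcal K$. Schauder's theorem gives a fixed point $v_k$, which solves \eqref{eq:step}.

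\emph{Step 2: the uniform bound.}
We apply Lemma \ref{lem:max} to the whole sequence $v_0,\dots,v_k$. With $m_k=\max_{j\leq k}\|v_j\|_{4+\alpha}$ we get $m_k\leq C_0(K+C_1\rho\,m_k+C_1+1)$. Hence $m_k\leq K_1$.

\emph{Step 3: the error.}
The function $u$ is Lipschitz in time with values in $L^2$. Applying \eqref{eq:garding} to $u(t+s)$ and $u(t)$ and integrating in $t$, we find
\[
\int_{t_1}^{t_2-s}\|u(t+s)-u(t)\|_{H^2}^2\,dt\leq Cs^2 .
\]
So $\pa_tu$ is bounded in $L^2(t_1,t_2;H^2)$, and the numbers $\sigma_j=\int_{s_{j-1}}^{s_j}\|\pa_tu\|_{H^2}\,dt$ satisfy $\sum\sigma_j^2\leq Ch$. The errors $e_j=v_j-u(s_j)$, $j\leq k$, solve
\[
\frac{e_j-e_{j-1}}h=\cS(v_j)-\cS(u(s_j))+\cR(v_{j-1},v_j)+\frac1h\int_{s_{j-1}}^{s_j}\big(\cS(u(s_j))-\cS(u(t))\big)\,dt .
\]
By \eqref{eq:garding} the last term is at most $C\sigma_j$ in $H^{-2}$. By \eqref{eq:rem},
\[
\|\cR(v_{j-1},v_j)\|_{L^2}\leq C(\|e_j\|_{H^2}+\|e_{j-1}\|_{H^2}+\sigma_j).
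\]
We test the equation with $e_j$ and use \eqref{eq:garding} and Young's inequality. For $\mathcal W_j=\|e_j\|_{L^2}^2+ch\|e_j\|_{H^2}^2$ this gives
\[
\mathcal W_j\leq\mathcal W_{j-1}+Ch\mathcal W_j+Ch\sigma_j^2 .
\]
Since $\|e_0\|_{H^2}^2\leq C\|e_0\|_{L^2}\|e_0\|_{H^4}\leq Ch$, we have $\mathcal W_0\leq Ch^2$. Gr\"onwall's lemma yields $\|e_k\|_{L^2}\leq Ch$. Interpolating with Step 2, we obtain $\|e_k\|_{C^4}\leq\rho/4$ for small $h$. This closes the induction, and the stated bounds have been proved along the way.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:crit}}]
(i) A classical solution is continuous in time with values in $C^4$. So if $E_{t_*}$ is $\delta$-rigid, Proposition \ref{prop:local} with $E_*=E_{t_*}$ applies on a relatively open interval around $t_*$. For $t_*=0$ this proves the first claim. Indeed, convergence in $C^4$ follows by interpolation, and $|E_t\Delta E_s|\leq C|t-s|$.

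If all the sets $E_t$ are $\delta$-rigid, choose $0=T_0<\dots<T_m=T$ such that each $[T_{i-1},T_i]$ lies in one of these intervals. Put $k_i=\lfloor T_i/h\rfloor$ and apply Proposition \ref{prop:local} successively on $[k_{i-1}h,k_ih]$. At time $k_ih$ the discrete set is bounded in $C^{4,\alpha}$ and $C^4$-close to $E_{k_ih}$. By the implicit function theorem it is a normal graph over the next reference surface, with bounded $C^{4,\alpha}$ norm. In either representation, the $L^2$ distance between the two height functions is comparable to the $L^2$ norm of $d_{E_{k_ih}}$ on the discrete boundary, so it remains $O(h)$. The hypotheses of Proposition~\ref{prop:local} therefore hold on the next interval, with a new constant $K$. After $m$ steps the claim follows.

(ii) Let $F\in\mathcal C_\delta(E_0)$ satisfy $P(F)<P(E_0)$. Comparing with $F$ in the first step, and with the previous set in each later step, we get $P(E^{h,\delta}_k)\leq P(F)$ for all $k\geq1$ and all $h$. For small $t>0$ we have $P(E_t)>P(F)$. By lower semicontinuity of the perimeter, no subsequence of $E^{h,\delta}(t)$ converges to $E_t$ in $L^1$.
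\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:3}, \ref{thm:n} and \ref{thm:convex}}]
The consistency statements follow from Proposition \ref{prop:rigid} and Theorem \ref{thm:crit}(i). For Theorem \ref{thm:convex} with $\delta=\infty$, note that a face of a convex set with positive $\H^{n-1}$-measure contains an open piece of a hyperplane.

For the negative statements, let $E_0$ be given by Proposition \ref{prop:layers} or Proposition \ref{prop:high}. In Theorem \ref{thm:n} we use the former, with $\lambda=2$, for the finitely many dimensions not covered by the latter. A $\delta$-unstable set is also unstable for every larger $\delta$. By lower semicontinuity of $r(\cdot)$, the smooth solution starting from $E_0$ satisfies the UBC with any given radius smaller than $r(E_0)$ for a short time. Theorem \ref{thm:crit}(ii) and a rescaling conclude the proof.
\end{proof}

\begin{remark}
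By Proposition \ref{prop:local}, consecutive boundaries are at distance at most $Ch$. Hence, in Theorem \ref{thm:crit}(i), every constraint $\delta'\in[Ch,\delta]$ produces the same discrete sets. In particular, a single choice $\delta=\delta(h)$ with $\delta(h)\to0$ and $\delta(h)/h\to\infty$ gives a scheme which is consistent on every compact part of the life span of every classical solution.
\end{remark}

\end{document}
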